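\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[A direct approach to translation equivalence]{A direct approach to
translation equivalence in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Levitt, Schupp and Shpilrain proved that two elements of a free
group with the same cyclically reduced length in every basis have the same
translation length in every very small action on an $\mathbb R$-tree. Their
proof depends on the description of the closure of outer space. We give an
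elementary proof, by induction on the rank, which uses neither that
description nor the Rips machine, and which needs no hypothesis on tripod
stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of closed geodesics determine a marked hyperbolic structure on a
closed surface. A closed curve, on the other hand, is not determined by its
lengths in all hyperbolic structures; see Leininger~\cite{Le}. Kapovich,
Levitt, Schupp and Shpilrain~\cite{KLSS} studied the corresponding phenomenon
for a free group $F$ of finite rank, with trees in the role of the hyperbolic
plane. By an \emph{$F$-tree} we mean an $\mathbb R$-tree $X$ with an isometric
action of $F$, and we write $\ell_X(g)=\inf_{x\in X}d(x,gx)$.

\begin{defn}
Elements $g,h\in F$ are \emph{translation equivalent}, written $g\equiv_t h$,
if $\ell_X(g)=\ell_X(h)$ whenever the action on $X$ is free and discrete.
\end{defn}

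\begin{defn}
We call an $F$-tree \emph{admissible} if
\begin{enumerate}
\item[(a)] the pointwise stabilizer of each nondegenerate arc is cyclic,
possibly trivial;
\item[(b)] $\mathrm{Fix}(u^n)=\mathrm{Fix}(u)$ for all $u\in F$ and $n\ne0$.
\end{enumerate}
It is \emph{very small} if, in addition, tripod stabilizers are trivial.
\end{defn}

Since subgroups of $F$ are free, (a) just says that the action is small. Free
actions are very small, and admissibility passes to subgroups.

\begin{notation}
Given a basis $A$ of $F$, represent $g\in F$ by a reduced cyclic word, and let
$\|g\|_A$ be its length. For $x,y\in A^{\pm1}$, let $n_A(g;x)$ count the
letters $x^{\pm1}$ in this word, and let $n_A(g;x,y)$ count the subwords $xy$
and $y^{-1}x^{-1}$. The \emph{Whitehead graph} $\mathcal W_A(g)$ has vertex
set $A^{\pm1}$, with distinct vertices $x,y$ joined by an edge labelled
$n_A(g;x,y^{-1})$.

We extend $\ell_X$, $\|\cdot\|_A$ and $n_A$ linearly to finite formal sums
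$\mu=\sum c_g\,g\in\mathbb ZF$. The elements $g$ with $c_g\neq0$ are the
\emph{terms} of $\mu$. We call $\mu$ \emph{null} if $\|\mu\|_A=0$ for every
basis $A$.
\end{notation}

Our purpose is to give a direct proof of the main theorem of~\cite{KLSS}.

\begin{theor}[Kapovich--Levitt--Schupp--Shpilrain]\label{A}
For nontrivial elements $g,h$ of a free group $F$ of finite rank, these six
conditions are equivalent:
\begin{enumerate}
\item $\ell_X(g)=\ell_X(h)$ in all very small $F$-trees $X$.
\item $\ell_X(g)=\ell_X(h)$ in all $F$-trees $X$ on which $F$ acts freely.
\item $g\equiv_t h$.
\item $\|g\|_A=\|h\|_A$ for all bases $A$.
\item $\mathcal W_A(g)=\mathcal W_A(h)$ for all bases $A$.
\item $n_A(g;x)=n_A(h;x)$ for all bases $A$ and all $x\in A$.
\end{enumerate}
\end{theor}

The proof in~\cite{KLSS}, the only one we know of, has two parts. Conditions
(3)--(6) are compared by a computation with Nielsen automorphisms. Conditions
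(1) and (2) are then reached by quoting a deep theorem: every very small action
is a limit of free simplicial ones. That theorem is due to Cohen and
Lustig~\cite{CL} for simplicial actions and to Bestvina and Feighn~\cite{BF} in
general, and it rests on the Rips machine. Horbez~\cite{Ho} noted a case,
involving non-orientable surfaces, which \cite{BF} does not seem to cover, and
gave a complete proof using also the techniques of~\cite{Gu}.

We reduce the first part to one short lemma, Lemma~\ref{simp}. For a reader who
accepts the approximation theorem, that lemma already finishes the proof. The
main point of this paper is that the approximation theorem can be dropped. It
is easier to carry a linear relation between lengths over to a tree than to
approximate the tree, and we obtain a stronger statement:

\begin{theor}\label{B}
If $\mu\in\mathbb ZF$ is null, then $\ell_X(\mu)=0$ for every admissible
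$F$-tree $X$.
\end{theor}

The proof is an induction on the rank. If a tree can be cut along a suitable
orbit, then $\mu$ can be traded for null sums in proper free factors. A
counting argument shows that $X$ is a limit of trees in which this is possible.
We use only the basic properties of isometries of trees~\cite{CM} and the
Bass--Serre description of an action with trivial edge stabilizers~\cite{Se}.

Several ideas are borrowed. The identity behind Lemma~\ref{simp} is a geometric
form of the classical formula for the change of length under a Whitehead
automorphism \cite[Section~I.4]{LS}, and the passage from letters to Whitehead
graphs to arbitrary edges follows~\cite{KLSS}. Lowering the rank by means of a
free splitting is part of the strategy of~\cite{BF}. The trees of Section~4 are
a variant of the geometric trees of Gaboriau and Levitt~\cite{GL}, and we vary
them continuously in the spirit of Skora's folding paths~\cite{Sk}.
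Lemma~\ref{finite} combines the polynomial growth of orbits of systems of
isometries, used in~\cite{GLP}, with a boundary count like that of Burton and
Keane~\cite{BK} in percolation.

Section~2 treats simplicial actions, Section~3 contains the inductive step, and
Section~4 constructs the trees to which it is applied. Theorems~\ref{A}
and~\ref{B} are proved in Section~5. We end with examples and two problems.

\section{Whitehead graphs and simplicial actions}

\begin{lem}\label{simp}
Let $\mu$ be null. Then all the numbers $n_A(\mu;x)$ and $n_A(\mu;x,y)$ vanish,
for every basis $A$. Moreover $\ell_T(\mu)=0$ for every free action of $F$ on a
simplicial metric tree $T$.
\end{lem}

\begin{proof}
Consider a finite connected graph whose fundamental group is identified with
$F$. Represent the terms of $\mu$ by cyclically reduced loops, and let $n(e)$
be the number of times they cross the edge $e$, counted with the coefficients
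of $\mu$. This number is unchanged when a forest not containing $e$ is
collapsed. In a rose we have $\sum_e n(e)=0$, because $\mu$ is null.

Take the rose with petals $A$, and let $x\in A^{\pm1}$ also denote the terminal
end of the oriented petal $x$. Then $\tau(x,y)=n_A(\mu;x,y^{-1})$ counts the
passages of the loops between the ends $x$ and $y$, and
$n(x)=\sum_{y\ne x}\tau(x,y)$. Given $P\subset A^{\pm1}$, stretch the vertex
into a new edge $e_P$, with the ends in $P$ attached to one endpoint and the
remaining ends to the other. Then
\[
n(e_P)=\sum_{x\in P,\ y\notin P}\tau(x,y).
\]
If $x\in P$ and $x^{-1}\notin P$, then collapsing either $e_P$ or $x$ produces
a rose. Comparing the two roses gives $n(e_P)=n(x)$.

The choice $P=A$ shows that the numbers $n(a)$, $a\in A$, are all equal. Their
sum is zero, so they vanish. The choice $P=\{x,y\}$ with $y\ne x^{\pm1}$ gives
$0=n(e_P)=n(x)+n(y)-2\tau(x,y)$, so $\tau(x,y)=0$. Finally
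$\tau(x,x^{-1})=n(x)=0$. This proves the first assertion, and shows that
$n(e_P)=0$ for every $P$.

Replacing $T$ by an invariant subtree, we may assume that $T/F$ is finite. Each
edge $e$ of $T/F$ becomes a petal or an edge $e_P$ when a suitable forest is
collapsed. Hence $\ell_T(\mu)=\sum_e n(e)\,\mathrm{length}(e)=0$.
\end{proof}

\section{Syllables and reduction of the rank}

For an $F$-tree $X$ and $u\in F$, let $X^u$ be the axis of $u$ if
$\ell_X(u)>0$, and its nonempty fixed set otherwise. We recall from
\cite[1.3]{CM} that $\ell_X(u^n)=|n|\,\ell_X(u)$ and
\begin{equation}\label{disp}
d(x,ux)=\ell_X(u)+2\,d(x,X^u)\qquad(x\in X).
\end{equation}
If $X$ is admissible, then by (b) the nontrivial elements $u$ of a maximal
cyclic subgroup $Z\le F$ all have the same set $X^u$, which we denote by $X^Z$.
In particular,
\begin{equation}\label{square}
\ell_X(u)=d(x,u^2x)-d(x,ux)\qquad(x\in X).
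\end{equation}

Call a point of an $F$-tree \emph{sparse} if its stabilizer is trivial and its
orbit meets every segment in a finite set.

\begin{prop}\label{cut}
Let $F$ have rank $k\ge2$, and assume Theorem~\ref{B} in all smaller ranks. Let
$Y$ be an admissible $F$-tree in which the axis of some hyperbolic element
contains a sparse point $m$. Then $\ell_Y(\mu)=0$ for every null $\mu$.
\end{prop}

\begin{proof}
Form a bipartite graph $S$ whose vertices are the points of $Fm$ and the
components of $Y\setminus Fm$. Join $um$ to a component $W$ if $W$ contains a
half-open segment $(um,w]$. As $m$ is sparse, $S$ is a simplicial tree on which
$F$ acts with trivial edge stabilizers. An element whose axis in $Y$ contains
$m$ is hyperbolic in $S$. So, by Bass--Serre theory, the vertex stabilizers of
$S$ are proper free factors of $F$.

\smallskip
\emph{Cutting into syllables.}
If $g$ is hyperbolic in $S$, let $u_0m,u_1m,\dots,u_rm=gu_0m$ be the successive
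points of $Fm$ on one period of its axis. We call the nontrivial elements
$s_j=u_{j-1}^{-1}u_j$ the \emph{syllables} of $g$. The segments
$[u_{j-1}m,u_jm]$ of $Y$ and their $\langle g\rangle$-translates form a line,
since consecutive ones run through different components. Hence
$\ell_Y(g)=\sum_jd(m,s_jm)$.

Let $\mu_0$ be the part of $\mu$ that is elliptic in $S$. Replace each of the
other terms of $\mu$ by the sum of its syllables, and call the resulting sum
$\sum_s b_s\,s$. Put
\[
\nu=\mu_0+\sum_s b_s\,s,\qquad b_Z=\sum_{s\in Z}b_s,
\]
where $Z$ runs over the maximal cyclic subgroups of $F$. By \eqref{disp},
\begin{equation}\label{inY}
\ell_Y(\mu)=\ell_Y(\nu)+2\sum_Z b_Z\,d(m,Y^Z).
\end{equation}

\smallskip
\emph{The coefficients $b_Z$ vanish.}
Let $T$ be the Cayley tree of any basis of $F$, and let $q$ be any vertex of
$T$. Take a copy $T_W$ of $T$ for each component $W$. For each $u\in F$,
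identify the vertices $uq\in T_W$ for all $W$ adjacent to $um$. Since $S$ is a
tree, the result is a simplicial tree $T'$. The action $v(W,z)=(vW,vz)$ on $T'$
is free, because $T'$ projects equivariantly to $T$.

A term of $\mu_0$ preserves some $T_W$, so it has the same translation length
in $T'$ as in $T$. For any other term $g$ of $\mu$, the argument used in $Y$
gives $\ell_{T'}(g)=\sum_jd_T(q,s_jq)$. Lemma~\ref{simp} and \eqref{disp} now
yield
\begin{equation}\label{inT}
0=\ell_{T'}(\mu)=\ell_T(\nu)+2\sum_Z b_Z\,d(q,T^Z).
\end{equation}
Thus the last sum does not depend on $q$.

Fix $Z$. The finitely many other axes that occur in the sum have bounded
projections to $T^Z$. Choose a vertex of $T^Z$ beyond all these projections.
Let $q'$ be the next vertex further out along $T^Z$, and let $q''$ be a
neighbour of the chosen vertex that is not on $T^Z$; it exists because $k\ge2$.
The vertices $q'$ and $q''$ are equally far from each of the other axes, while
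their distances to $T^Z$ are $0$ and $1$. Therefore $b_Z=0$. Now \eqref{inT}
says that $\nu$ is null, and \eqref{inY} says that $\ell_Y(\mu)=\ell_Y(\nu)$.

\smallskip
\emph{Passing to free factors.}
A syllable moves $m$ a distance $2$ in $S$, and translation lengths in $S$ are
even. So a syllable $s$ that is hyperbolic in $S$ is not a proper power, and
the only possible syllables in $Z=\langle s\rangle$ are $s^{\pm1}$. As $b_Z=0$,
their contributions to any translation length cancel, and we delete them from
$\nu$.

The remaining terms are elliptic in $S$. After conjugating them we have
$\nu=\nu_1+\dots+\nu_l$ with $\nu_i\in\mathbb ZH_i$, where the $H_i$ are vertex
stabilizers and $F=H_1*\dots*H_l*F'$ for some subgroup $F'$. Any basis $B$ of
$H_i$ extends to a basis $A$ of $F$ adapted to this decomposition, and
Lemma~\ref{simp} gives
\[
\|\nu_i\|_B=\sum_{x\in B}n_A(\nu;x)=0.
\]
So $\nu_i$ is null in $H_i$, whose rank is less than $k$. By assumption
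$\ell_Y(\nu_i)=0$ for each $i$, and hence $\ell_Y(\mu)=0$.
\end{proof}

\section{Unfolding an action}

Let $X$ be an admissible $F$-tree. Fix a basis $A$, and let $T$ be its Cayley
tree, with edges $(u,ua)$ for $u\in F$ and $a\in A$. Let $C\subset X$ be a
\emph{finite subtree}, that is, the convex hull of a nonempty finite set.

Take a copy $X_u=\{u\}\times X$ of $X$ for each $u\in F$. For each edge
$(u,ua)$, identify $(u,x)$ with $(ua,x)$ for all $x\in uC$; we call $uC$ the
\emph{gate} of that edge. Denote the resulting space by $X_C$.

Gluing two $\mathbb R$-trees along a common compact subtree gives an
$\mathbb R$-tree containing both isometrically: one is only attaching branches
to the first tree at single points. Adding the copies one at a time, we see
that $X_C$ is an $\mathbb R$-tree, that each of its segments is a finite
concatenation of segments lying in single copies, and that
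\begin{equation}\label{dist}
d\big((u,x),(v,y)\big)=\min\big\{d(x,x_1)+d(x_1,x_2)+\dots+d(x_r,y)\big\},
\end{equation}
where $x_i$ ranges over the $i$-th gate on the path from $u$ to $v$ in $T$. The
group acts by $v(u,x)=(vu,vx)$, and the map $\pi\colon X_C\to X$,
$\pi(u,x)=x$, is equivariant and $1$-Lipschitz.

For $y\in X_C$, the vertices $u$ with $y\in X_u$ span a subtree of $T$. We call
it the \emph{carrier} of $y$.

\begin{lem}\label{basic}
The tree $X_C$ is admissible, and every point with finite carrier is sparse.
\end{lem}

\begin{proof}
Every nondegenerate arc has a nondegenerate subarc on which $\pi$ is injective,
so (a) is inherited from $X$. Suppose that $u^n\ne1$ fixes $y$, and put
$x=\pi(y)$. Then $u$ fixes $x$. The carrier of $y$ is $u^n$-invariant, so it
contains the axis of $u$ in $T$. For a vertex $v$ of this axis we get
$uy=u(v,x)=(uv,x)=y$. This proves (b).

Let $m$ have finite carrier. The stabilizer of $m$ permutes its vertices
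freely, so it is finite and hence trivial. Also, $um\in X_v$ only if $u^{-1}v$
lies in the carrier. Thus $Fm$ meets each copy, and therefore each segment, in
a finite set.
\end{proof}

The next lemma provides such points wherever $\pi$ folds.

\begin{lem}\label{finite}
Let $J\subset X$ be a nondegenerate arc and let $v,w\in F$. Suppose that
$(v,x)$ and $(w,x)$ are distinct points of $X_C$ for every $x\in J$. Then one
of these points, for some $x\in J$, has finite carrier.
\end{lem}

\begin{proof}
Suppose that all these carriers are infinite. We may assume that $w=1$. Let
$1=u_0,u_1,\dots,u_N=v$ be the geodesic in $T$.

Let $\mathcal G$ be the graph with vertex set $X$ and one edge from $z$ to
$a^{-1}z$ for each $z\in X$ and $a\in A$. Call this edge \emph{open} if
$z\in C$. A \emph{cluster} is a component of the subgraph formed by all
vertices and the open edges. For $x\in X$, the map $u\mapsto u^{-1}x$ makes $T$
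the universal cover of the component of $x$ in $\mathcal G$, with deck group
$\mathrm{Stab}(x)$. An edge of $T$ projects to an open edge exactly when its
gate contains $x$. So the carrier of $(u,x)$ covers the cluster of $u^{-1}x$.

For $x\in J$, let $\gamma_x$ be the projection of the geodesic $[1,v]$. It is a
reduced path with vertices $u_j^{-1}x$. By our assumptions, some edge of
$\gamma_x$ is not open, and the cluster of each endpoint of $\gamma_x$ is
infinite or contains a cycle. Choose a finite subtree $D\subset X$ containing
$C$, all $a^{-1}C$ with $a\in A$, and all $u_j^{-1}J$. It contains the
endpoints of all open edges and the vertices of all $\gamma_x$.

\smallskip
\emph{A boundary count.}
Let $\Phi\subset D$ be a finite set of points with cyclic stabilizers, and let
$\partial\Phi$ be the set of points of $\Phi$ having a neighbour in
$D\setminus\Phi$. We claim that
\begin{equation}\label{count}
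\#\{x\in J:\text{all vertices of }\gamma_x\text{ lie in }\Phi\}
\le 2N\,|\partial\Phi|.
\end{equation}
Consider the graph formed by $\Phi$ and the open edges between its points. Let
$G_0$ be the union of those of its components that contain a cycle or meet
$\partial\Phi$. Its Euler characteristic satisfies
$\chi(G_0)\le|\partial\Phi|$. The other components are entire clusters and are
finite trees, so every path counted in \eqref{count} has both endpoints in
$G_0$.

Let $G$ be the union of $G_0$ and these paths. Each component of $G$ has cyclic
fundamental group, because it is a subgraph of a component of $\mathcal G$ with
this property. Hence $\chi(G)\ge0$. Let $b$ be the number of ends of edges of
$G\setminus G_0$ that are attached to $G_0$. Every vertex of $G$ outside $G_0$
is an interior vertex of a reduced path, so it has valence at least $2$.
Therefore
\[
0\le\chi(G)\le\chi(G_0)-b/2\le|\partial\Phi|-b/2 .
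\]
Each of our paths $\gamma_x$ starts in $G_0$ and contains an edge that is not
open, so it leaves $G_0$ through one of these $b$ ends. That end and its
position along $\gamma_x$ determine $x$. So there are at most $Nb$ paths, which
proves \eqref{count}.

\smallskip
\emph{Sets with small boundary.}
All but countably many points of $D$ have cyclic stabilizer. Indeed, write $D$
as a finite union of arcs $I$, and discard the endpoints of all the sets
$I\cap\mathrm{Fix}(u)$, $u\in F$. Two elements fixing a remaining point fix a
common nondegenerate arc, so they commute by (a); and abelian subgroups of $F$
are cyclic.

Fix $p\in X$ and put $\rho(z)=d(p,z)$. We can cut $D$ into finitely many arcs
on which $\rho(z)$ and all the functions $\rho(a^{\pm1}z)$, $a\in A$, are
affine of slope $\pm1$. So there is a finite symmetric set
$\Lambda_1\subset\mathbb R$ containing $0$ such that
\[
\rho(z')\in\pm\rho(z)+\Lambda_1
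\quad\text{whenever $z,z'\in D$ are neighbours in $\mathcal G$.}
\]
Let $\Lambda_n$ be the set of sums of $n$ elements of $\Lambda_1$. These sets
increase with $n$, and $|\Lambda_n|\le(n+1)^{|\Lambda_1|}$.

For $n>N$ and $\theta\in\mathbb R$, consider the finite set
\[
\Phi=\{z\in D:\rho(z)\in\pm\theta+\Lambda_n\}.
\]
It contains the vertices of $\gamma_x$ whenever
$\rho(x)\in\theta+\Lambda_{n-N}$, and no point of $\partial\Phi$ has
$\rho(z)\in\pm\theta+\Lambda_{n-1}$. So for all but countably many $\theta$,
inequality \eqref{count} gives
\[
\#\{x\in J:\rho(x)\in\theta+\Lambda_{n-N}\}\le
2N\,\#\{z\in D:\rho(z)\in\pm\theta+(\Lambda_n\setminus\Lambda_{n-1})\}.
\]
For a finite subtree $E$ we have
$\int_{\mathbb R}\#\{z\in E:\rho(z)=\theta\}\,d\theta=\mathrm{length}(E)$.
Integrating over $\theta$, we therefore obtain
\[
\mathrm{length}(J)\,|\Lambda_{n-N}|\le
4N\,\mathrm{length}(D)\,\big(|\Lambda_n|-|\Lambda_{n-1}|\big).
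\]
Thus $|\Lambda_n|\ge(1+c)|\Lambda_{n-N}|$ for all $n>N$, with $c>0$ independent
of $n$. This contradicts the polynomial bound on $|\Lambda_n|$.
\end{proof}

\section{A characterization of translation equivalence}

We can now prove the two theorems stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{B}]
We induct on the rank of $F$. If $F=\langle a\rangle$, then
$\ell_X(\mu)=\|\mu\|_{\{a\}}\,\ell_X(a)=0$; the trivial group needs no
argument. Assume that the rank is at least $2$, and keep the notation of
Section~4.

Fix $p\in X$. Choose a finite subtree $K\subset X$ containing $p$ and the
points $u^{-1}p$, where $u$ runs over the vertices of the paths $[1,g]$ and
$[1,g^2]$ in $T$ for all terms $g$ of $\mu$. For $t\ge0$ put
\[
C_t=\{z\in K:d(p,z)\le t\},\qquad Y_t=X_{C_t},\qquad \ell_t=\ell_{Y_t}.
\]
Let $g$ be a term of $\mu$. Since $\pi$ is $1$-Lipschitz,
$\ell_t(g)\ge\ell_X(g)$. Apply \eqref{square} at the point $(1,p)$ and compute
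the two distances by \eqref{dist}. The gates vary continuously in the Hausdorff
metric, so $\ell_t(g)$ is continuous in $t$. Once $C_t=K$, all the gates
involved contain $p$, and then $\ell_t(g)=\ell_X(g)$.

Hence there is a least $t_*\ge0$ such that $\ell_{t_*}(g)=\ell_X(g)$ for all
terms $g$. By continuity, it suffices to prove that $\ell_t(\mu)=0$ for $t=0$
and for $t<t_*$. This is clear if every term is elliptic in $Y_t$. Otherwise,
by Lemma~\ref{basic} and Proposition~\ref{cut}, it is enough to find a point
with finite carrier on some axis in $Y_t$.

If $t=0$, the gates are the countably many points of $Fp$. So any axis contains
a point whose carrier is a single vertex.

If $t<t_*$, some term $g$ has $\ell_t(g)>\ell_X(g)$. Then $g$ is hyperbolic in
$Y_t$, and $\pi$ does not embed its axis isometrically. This axis is a locally
finite concatenation of segments lying in single copies of $X$, so the images
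of two consecutive segments overlap in a nondegenerate arc. The axis therefore
contains disjoint arcs $\{v\}\times J$ and $\{w\}\times J$ with $J$
nondegenerate, and Lemma~\ref{finite} supplies the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Each of (1), (2), (3), (4) concerns a class of trees containing the next, so
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Each of (5) and (6) implies
(4) by summation. Finally, (4) says that $g-h$ is null. It therefore implies
(5) and (6) by Lemma~\ref{simp}, and (1) by Theorem~\ref{B}.
\end{proof}

\section{Examples}

\begin{exmp}
Neither condition in the definition of admissibility can be omitted from
Theorem~\ref{B}. By \cite[Theorem~D]{KLSS}, in $F(a,b)$ we have
\[
a^3ba^{-1}b^{-1}\equiv_t a^2ba^{-2}b^{-1},\qquad
a^3bab^{-1}\equiv_t a^2ba^2b^{-1}.
\]
Let $a$ act on $\mathbb R$ by a unit translation and let $b$ act trivially.
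Then (b) holds, but the first pair has lengths $2$ and $0$. In the Bass--Serre
tree of $\langle a\rangle*_{\langle a^2\rangle}\langle a^2,b\rangle$,
condition (a) holds, but the second pair has lengths $4$ and $0$. A similar
example appears in \cite[Section~7]{KLSS}.
\end{exmp}

\begin{exmp}
Write $F(a,b,c,d)$ as a tripod of groups, with $\langle a\rangle$ at the centre
and on the three edges, and with $\langle a,b\rangle$, $\langle a,c\rangle$,
$\langle a,d\rangle$ at the tips. The Bass--Serre tree is admissible, so
Theorem~\ref{B} applies. It is not very small, since $a$ fixes a tripod.
\end{exmp}

\section{Open Problems}

\begin{prob}
Can the trees $Y_t$ be used to give an elementary proof of the approximation
theorem itself? Our argument does not do so, because Proposition~\ref{cut}
transports only linear relations.
\end{prob}

\begin{prob}
Deciding translation equivalence is possible in rank two, by work of Lee, and
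is listed as open in general in the survey~\cite{Sh}. Can the reduction to free
factors in Proposition~\ref{cut} be turned into an algorithm?
\end{prob}

\end{document}
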